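\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\def\kk{\mathbf{k}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\SS{\mathbb{S}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\LL{\mathfrak{L}}
\def\g{\mathfrak{g}}
\def\As{\mathcal{A}s}
\def\Com{\mathcal{C}om}
\def\Lie{\mathcal{L}ie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Cartier--Milnor--Moore without cocommutativity]{From twisted bialgebras to hyperplane arrangements: a Cartier--Milnor--Moore theorem without cocommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{twisted bialgebra, Lie bialgebra, hyperplane arrangement, Janus algebra, perverse sheaf}
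\subjclass[2020]{Primary: 16T30; Secondary: 17B62, 18M80, 52C35, 32S60}

\begin{abstract}
We describe all bimonoids over a real hyperplane arrangement, with no hypothesis of commutativity or cocommutativity. In characteristic zero or large enough, their category is equivalent to that of Lie bimonoids. This extends Etingof--Kazhdan quantization from the braid arrangement to every real arrangement. It also presents the Janus algebra by a quiver with quadratic relations and shows that it is Koszul.

For the braid arrangement we obtain an equivalence between connected twisted bialgebras and twisted Lie bialgebras up to degree $n$, whenever $n!$ is invertible. It preserves primitive elements, freeness and cofreeness. The bound is exact: in characteristic $p$ the twisted bialgebra of pairs of linear orders has no such Lie counterpart in degree $p$.
\end{abstract}

\maketitle

\section*{Introduction}

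A {\sl twisted bialgebra} is a bialgebra in the category of $\SS$-modules. Following Barratt \cite{Bar}, Stover \cite{Sto} proved that the connected cocommutative ones are the enveloping algebras of twisted Lie algebras, in every characteristic. Patras and Reutenauer \cite{PR} and Livernet \cite{Liv} showed that many combinatorial Hopf algebras come from twisted bialgebras, and Livernet deduced that they are free or cofree. The question behind her paper is how such Hopf structures arise. Stover's theorem answers it only in the cocommutative case, and by duality in the commutative case.

\medskip

Aguiar and Mahajan \cite{AM20} later found the natural setting for this theory. The axioms of a twisted bialgebra involve only the faces of the braid arrangement, and they make sense for any real hyperplane arrangement $\A$. The resulting objects, called {\sl bimonoids}, are the modules over a finite dimensional algebra $J(\A)$, the {\sl Janus algebra}. The Cartier--Milnor--Moore theorem holds for cocommutative bimonoids \cite{AM20}; it corresponds to Saliola's presentation \cite{Sal} of the face algebra, a quotient of $J(\A)$.

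Our main result, theorem \ref{T-main}, treats all bimonoids. We define {\sl Lie bimonoids} as the modules over an explicit quadratic algebra $\LL(\A)$, generated by brackets and cobrackets, and we prove that
$$J(\A)\cong\LL(\A)$$
in characteristic zero, and in characteristic $p$ for large $p$. If $\A$ is rational of rank $r$, then $p>r+1$ suffices. The resulting equivalence of categories respects finite symmetry groups of invertible order, so it applies to all Coxeter types.

For the braid arrangements these equivalences can be made compatible with tensor products. This gives theorem \ref{T-twisted}: if $n!\neq0$ in the ground field, connected twisted bialgebras and twisted Lie bialgebras are equivalent up to degree $n$. Theorem \ref{T-sharp} uses Livernet's freeness theorem to show that, unlike Stover's theorem, this breaks down in characteristic $p$, and exactly in degree $p$. The table places these results.

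\bigskip

\begin{center}
\begin{tabular}{|l|l|l|c|}
\hline
Hopf side & Lie side & Field & Reference\\ \hline
twisted, cocommutative & Lie algebras & any & \cite{Sto}\\ \hline
over $\A$, cocommutative & Lie monoids & any & \cite{Sal,AM20}\\ \hline
twisted, arbitrary & Lie bialgebras & char.\ $0$ & \cite{EK,EE}\\ \hline
over $\A$, arbitrary & Lie bimonoids & char.\ $0$ or large & \ref{T-main}\\ \hline
twisted, degrees $\leq n$ & Lie bialgebras & $n!\neq 0$ & \ref{T-twisted}\\ \hline
twisted, degree $p$ & obstructed & char.\ $p$ & \ref{T-sharp}\\ \hline
\end{tabular}
\end{center}

\bigskip

The characteristic zero case of theorem \ref{T-twisted} is not claimed as new. It is the twisted form of the quantization theorem of Etingof and Kazhdan \cite{EK} and of its invertibility \cite{EE}; see also \cite{EG}. Bialgebras were related to perverse sheaves by Kapranov and Schechtman \cite{KS20}, and Kalugin \cite{Kal} approached quantization through perverse sheaves on the Ran space. To our knowledge, the theorem for arbitrary arrangements and the exact range in positive characteristic are new. The relations of $\LL(\A)$ are those of the quivers of Khoroshkin and Varchenko \cite{KV}, together with the vanishing of certain loops.

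\medskip

The proof starts from the description of perverse sheaves on the complexified arrangement by Kapranov and Schechtman \cite{KS}. The key point is that bimonoids can be recognized among perverse sheaves by a condition on filtrations and composition factors alone (proposition \ref{P-recognition}). Automorphisms of $\CC$ therefore act on bimonoids, and their eigenspaces grade the Janus algebra. Obtaining a grading from weights is a classical idea \cite{Dr,BGS}; for torsion coefficients see \cite{CH}.

\medskip

Section 1 introduces bimonoids and Lie bimonoids. Section 2 constructs the Galois action. In section 3 we compute the associated graded algebra of $J(\A)$ over any field. Section 4 proves the two equivalences, and section 5 treats freeness, cofreeness and the obstruction in characteristic $p$.

We work over a field $\kk$. Modules, and the components of $\SS$-modules, are finite dimensional.

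\section{Bimonoids and Lie bimonoids}

\subsection{Faces and flats}
Let $V$ be a real vector space of dimension $r$, and $\A$ a finite set of linear hyperplanes with intersection $O=\{0\}$. A {\sl flat} is an intersection of hyperplanes of $\A$; we include $V$. The hyperplanes cut $V$ into relatively open cones, the {\sl faces}. The {\sl support} $s(F)$ of a face is its linear span. We write $F\leq G$ if $F$ lies in the closure of $G$, and call $F$ a {\sl facet} of $G$ if moreover $\dim G=\dim F+1$. A flat $Y$ {\sl covers} $X$ if $X\subset Y$ and $\dim Y=\dim X+1$.

The {\sl Tits product} $FG$ is the face containing $x+\varepsilon y$, for $x\in F$, $y\in G$ and small $\varepsilon>0$. It is associative with unit $O$. One has $F\leq FG$, the flat $s(FG)$ is the smallest one containing $F$ and $G$, and $FG=F$ whenever $G\subset s(F)$.

For a flat $X$, the hyperplanes containing $X$ form an arrangement $\A_X$ in $V/X$. Its flats correspond to the flats containing $X$. Projection is a morphism from the monoid of faces of $\A$ to that of $\A_X$. For any $F$ with support $X$, it is bijective on the faces $\geq F$.

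\subsection{Bimonoids}

\subsubsection{Definition}
The {\sl Janus algebra} $J=J(\A)$ has for basis the pairs $(F,F')$ of faces with equal support, with product
$$(F,F')(G,G')=(FG,G'F').$$
A {\sl bimonoid} is a left $J$-module. This is equivalent to the definition by products and coproducts \cite{AM20}. A bimonoid is {\sl cocommutative} if the action of $(F,F')$ does not depend on $F'$, and {\sl commutative} if it does not depend on $F$.

Put $P_F=(F,F)$. These idempotents generate $J$, since $(F,F')=P_FP_{F'}$. For a flat $X$, let $\chi_X(F,F')$ be $1$ if $F\subset X$ and $0$ otherwise, and let $L_X$ be the corresponding one dimensional module. The basis of $J$ is a monoid of idempotents. By \cite{Bro} (see also \cite{AM17}), the $L_X$ are all the simple modules, and the quotient of $J$ by its radical $R$ is a product of copies of $\kk$ indexed by the flats.

An {\sl $X$-filtration} of $M$ is a chain of subobjects $M_1\subset M_2\subset M$ such that all composition factors of $M_2/M_1$ are of the form $L_Z$ with $Z\supset X$, and all those of $M_1$ and $M/M_2$ are of the form $L_Z$ with $Z\not\supset X$.

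\subsubsection{Lemma}\label{L-rho}{\it Every bimonoid $M$ has a smallest $X$-filtration. The subquotient $\rho_XM=M_2/M_1$ is a module over the quotient $J(\A_X)$ of $J$. For each face $F$ with support $X$, the maps $P_FM\to\rho_XM$ and $P_FJP_F\to J(\A_X)$ are bijective.}

\medskip
\noindent{\sl Proof.} Let $P=P_F$. One has $P(G,G')P=(FG,FG')$. Hence $x\mapsto PxP$ is multiplicative and identifies $PJP$ with $J(\A_X)$. In particular $PJ(1-P)JP=0$. The idempotent $P$ acts on $L_Z$ by $1$ if $Z\supset X$ and by $0$ otherwise. Put $M_2=JPM$ and $M_1=J(1-P)M_2$. Then $P$ kills $M_1$ and $M/M_2$, and it is the identity on $M_2/M_1$. So this is an $X$-filtration, and it is contained in any other. On $M_2/M_1$ an element $x$ acts as $PxP$. \hfill$\Box$

\medskip
The functor $\rho_X$ is exact. For $Y\supset X$ the inclusions of subobjects give $\rho_Y\rho_X=\rho_Y$. One has $J(\A\times\A')=J(\A)\otimes J(\A')$, and the functors $\rho$ commute with the external product $\boxtimes$ of modules.

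\subsection{Lie bimonoids}
An {\sl edge} is a pair $(X,v)$, where $X$ is a flat and $X+\RR v$ is a flat covering $X$. Two edges are identified if they define the same half-flat $X+\RR_{>0}v$.

\subsubsection{Definition}
A {\sl Lie bimonoid} consists of a vector space $\g[X]$ for each flat, and of a {\sl bracket} and a {\sl cobracket}
$$b_X^v:\g[X+\RR v]\to\g[X],\qquad c_X^v:\g[X]\to\g[X+\RR v]$$
for each edge. They change sign when $v$ is replaced by $-v$, and satisfy the following relations.

\smallskip
(L1) Let $X\subset Z$ be flats with $\dim Z/X=2$, and orient $Z/X$. For each flat $Y$ strictly between them, choose a positive basis $(u_Y,v_Y)$ of $Z/X$ with $u_Y\in Y$. Then
$$\sum_Y b_X^{u_Y}b_Y^{v_Y}=0,\qquad \sum_Y c_Y^{v_Y}c_X^{u_Y}=0.$$

(L2) If $Y=X+\RR u$ and $Y'=X+\RR v$ cover $X$, then
$$c_X^vb_X^u=\begin{cases} b_{Y'}^u\,c_Y^v&\text{if $Y\neq Y'$ and $Y+Y'$ is a flat,}\\ 0&\text{otherwise.}\end{cases}$$

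Lie bimonoids are the modules over a quotient $\LL=\LL(\A)$ of the path algebra of a quiver whose vertices are the flats. It is graded by the length of paths. We define $\rho_X\g$ by keeping the spaces $\g[Y]$ with $Y\supset X$. External products are defined by letting each bracket and cobracket act on its own factor.

\subsection{The braid arrangement}
We view $\SS$-modules as functors on finite sets and bijections. For a nonempty finite set $I$, let $\A_I$ be the arrangement of the hyperplanes $x_i=x_j$ in $\RR^I/\RR(1,\dots,1)$, of rank $|I|-1$. Its flats are the partitions of $I$. Its faces are the ordered partitions, the blocks being listed by decreasing coordinates. One has $(\A_I)_X=\prod_{B\in X}\A_B$.

Let $H$ be a twisted bialgebra that is {\sl connected}, that is, $H[\emptyset]=\kk$. Put $H[X]=\bigotimes_{B\in X}H[B]$. A face $F$ with support $X$ gives an iterated product $\mu_F:H[X]\to H[I]$ and an iterated coproduct $\Delta_F:H[I]\to H[X]$. Their compatibility reads \cite{AM10}
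\begin{equation}\label{E-axiom}
\Delta_G\,\mu_F=\mu^G_{GF}\,\Delta^F_{FG},
\end{equation}
where $\Delta^F_{FG}$ splits each block of $F$ according to $G$, and $\mu^G_{GF}$ assembles each block of $G$ according to $F$.

A {\sl twisted Lie bialgebra} is a Lie bialgebra $\g$ in $\SS$-modules with $\g[\emptyset]=0$. A structure is {\sl truncated in degree $n$} if its maps and axioms are given only for sets with at most $n$ elements. We allow $n=\infty$.

A {\sl factorized family} of bimonoids, or of Lie bimonoids, consists of an object $M_I$ over each $\A_I$ and of isomorphisms
$$\rho_XM_I\cong\boxtimes_{B\in X}M_B .$$
These data are required to be natural in bijections and compatible with refinement of partitions, the isomorphism being the identity for the partition with one block.

\subsubsection{Proposition}\label{P-families}{\it Connected twisted bialgebras are equivalent to factorized families of bimonoids. Twisted Lie bialgebras are equivalent to factorized families of Lie bimonoids. The same holds after truncation.}

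\medskip
\noindent{\sl Proof.} Given $H$, let $(F,F')$ act on $M_I=H[I]$ by $\mu_F\Delta_{F'}$. This is an action by (\ref{E-axiom}). When $s(F)=s(F')=X$ one has $\Delta_{F'}\mu_F=1$. So $\mu_F$ identifies $H[X]$ with $P_FM_I\cong\rho_XM_I$, independently of $F$. By associativity and coassociativity this identification is $J((\A_I)_X)$-linear and compatible with refinement.

Conversely, given a family, identify $\bigotimes_{B\in X}M_B$ with $P_FM_I$. Let $\mu_F$ be the inclusion and $\Delta_F$ the multiplication by $P_F$. Associativity and coassociativity follow from compatibility with refinement and from $P_FP_G=P_GP_F=P_G$ for $F\leq G$. Relation (\ref{E-axiom}) is the identity $P_GP_F=P_{GF}P_{FG}$. The two constructions are inverse to each other.

A family of Lie bimonoids is determined by the spaces $\g[I]=M_I[O]$, since $M_I[X]=\bigotimes_{B\in X}\g[B]$, and by the maps attached to the edges $(O,1_S)$, for $I=S\sqcup T$. These are an antisymmetric bracket $[\ ,\ ]_{S,T}$ and cobracket $\delta_{S,T}$. Relations involving two different blocks of $X$ hold automatically. For a block cut into three parts, (L1) gives the Jacobi and co-Jacobi identities. For two decompositions $I=S\sqcup T=S'\sqcup T'$ with $S\subsetneq S'$, relation (L2) reads
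$$\delta_{S',T'}\circ[\ ,\ ]_{S,T}=([\ ,\ ]_{S,S'\setminus S}\otimes1)\circ(1\otimes\delta_{S'\setminus S,T'}).$$
The other cases with exactly three nonempty intersections follow by antisymmetry. If the number of nonempty intersections is two or four, (L2) says that the left side vanishes. These are precisely the components of the cocycle identity $\delta[x,y]=x\cdot\delta y-y\cdot\delta x$. \hfill$\Box$

\section{The Galois action on bimonoids}

\subsection{Perverse sheaves}
Let $\Perv(\A)$ be the category of perverse sheaves of $\kk$-vector spaces on $V_\CC$ that are smooth for the stratification by the complexified flats. We use the main theorem of \cite{KS}, in the form given by Bapat \cite{Bap}.

\subsubsection{Theorem \cite{KS}}\label{T-KS}{\it The category $\Perv(\A)$ is equivalent to that of vector spaces $M$ with idempotent operators $P_F$, indexed by the faces, such that:}
\begin{itemize}
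\item[(P1)] {\it $P_O=1$, and $P_FP_G=P_GP_F=P_G$ for $F\leq G$;}
\item[(P2)] {\it $P_AP_BP_C=P_AP_C$ if a segment from a point of $A$ to a point of $C$ meets $B$;}
\item[(P3)] {\it $P_{F'}:P_FM\to P_{F'}M$ is bijective if $F$ and $F'$ have the same support and a common facet.}
\end{itemize}

\medskip
In \cite{KS} the data are spaces $E_F$ with maps $\gamma:E_F\to E_G$ and $\delta:E_G\to E_F$ for $F\leq G$, with $\gamma\delta=1$. One takes $M=E_O$ and $P_F=\delta\gamma$. The space $E_F$ is the stalk along $F$ of the cohomology with supports in $V$. The map $\gamma$ is restriction, and $\delta$ is the transpose of $\gamma$ for the Verdier dual; see \cite[\S1]{FKS}. These constructions are natural for real linear isomorphisms and satisfy the K\"unneth formula. The equivalence therefore has the following properties, where $\mathrm{or}_X$ is the orientation line of $X$.
\begin{itemize}
\item[(K1)] It commutes with linear isomorphisms of arrangements and with external products.
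\item[(K2)] For $\pi:V\to V/X$, the functor $\pi^*[\dim X]\otimes\mathrm{or}_X$ corresponds to letting $P_F$ act through the image of $F$ in $\A_X$ (see also \cite[Prop.~5.3]{KS}).
\end{itemize}
In particular $L_X$ corresponds to the constant sheaf $\kk_{X_\CC}[\dim X]\otimes\mathrm{or}_X$.

\subsubsection{Proposition}\label{P-recognition}{\it Bimonoids form a full subcategory of $\Perv(\A)$, stable under subquotients. A perverse sheaf is a bimonoid if and only if it has an $X$-filtration for every flat $X$.}

\medskip
\noindent{\sl Proof.} The elements $P_F$ of $J$ satisfy (P1). In the situation of (P2), a comparison of signs on each hyperplane gives $ABC=AC$ and $CBA=CA$, so (P2) holds. When $F,F',F''$ have the same support one has
\begin{equation}\label{E-cocycle}
P_FP_{F'}P_{F''}=P_FP_{F''},
\end{equation}
which implies (P3). As the $P_F$ generate $J$, the first assertion follows. Bimonoids have $X$-filtrations by lemma \ref{L-rho}.

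Conversely, let $M_1\subset M_2$ be an $X$-filtration of a perverse sheaf $M$, and let $F,F',F''$ have support $X$. The corresponding idempotents vanish on $M_1$ and $M/M_2$ and are the identity on $M_2/M_1$. So $P_{F''}M\subset M_2$, $(1-P_{F'})M_2\subset M_1$ and $P_FM_1=0$. This gives (\ref{E-cocycle}).

It remains to see that (P1), (P2) and (\ref{E-cocycle}) make $M$ a $J$-module. Relation (P2) applies to the triples $(A,AB,B)$ and $(AB,BA,B)$. With (P1) it gives
$$P_AP_B=P_{AB}P_B=P_{AB}P_{BA}.$$
If $s(F)=s(F')$ and $s(G)=s(G')$, three applications of this formula yield
$$P_FP_{F'}P_GP_{G'}=P_FP_{F'G}P_{GF'}P_{G'}=P_{FG}P_{F'G}P_{GF'}P_{G'F'}.$$
The last four faces have the same support, so the product equals $P_{FG}P_{G'F'}$. Hence $(F,F')\mapsto P_FP_{F'}$ is multiplicative. \hfill$\Box$

\subsection{Extensions and weights}

\subsubsection{Lemma}\label{L-ext}{\it The space $\Ext^1_J(L_Y,L_X)$ has dimension at most one. It vanishes unless one of $X,Y$ covers the other.}

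\medskip
\noindent{\sl Proof.} Write $d_X=\dim X$. The space embeds in the group of extensions of perverse sheaves, which up to orientation lines is
$$\Hom(\kk_{Y_\CC}[d_Y],\kk_{X_\CC}[d_X+1])=H^{d_X-d_Y+1}_{(X\cap Y)_\CC}(X_\CC,\kk).$$
This cohomology with supports is one dimensional in degree $2(d_X-d_{X\cap Y})$ and zero in the other degrees. The two degrees agree exactly when $(d_X-d_{X\cap Y})+(d_Y-d_{X\cap Y})=1$. \hfill$\Box$

\medskip
Choose coordinates on $V$, and a finitely generated field $K\subset\RR$ over which $\A$ is defined.

\subsubsection{Proposition}\label{P-galois}{\it Let $\kk=\FF_p$ or $\QQ_p$. Let $\sigma\in\Aut(\CC/K)$, and let $\chi(\sigma)\in\kk^\times$ be the value of the cyclotomic character. There is a $\kk$-linear autoequivalence $\sigma^*$ of the category of bimonoids, with isomorphisms $\sigma^*L_X\cong L_X$, such that for $Y$ covering $X$:}
\begin{itemize}
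\item[] {\it $\sigma^*$ acts by $1$ on $\Ext^1_J(L_Y,L_X)$, and by $q=\chi(\sigma)^{\pm1}$ on $\Ext^1_J(L_X,L_Y)$.}
\end{itemize}
{\it The sign is independent of $X$ and $Y$. These data commute coherently with $K$-linear isomorphisms of arrangements, with external products and with the functors $\rho_X$.}

\medskip
\noindent{\sl Proof.} The comparison functor from constructible \'etale complexes on $V_\CC$ to complexes for the classical topology is fully faithful, and commutes with the usual operations \cite[\S6.1]{BBD}. So the triangulated category generated by the constant sheaves on the flats is the same in both theories. The automorphism $\sigma$ acts on the scheme $V_\CC$ and preserves each flat. Pullback by $\sigma$ is thus an autoequivalence of this category, fixing each $L_X$. It preserves the perverse sheaves that are iterated extensions of the $L_X$, and it preserves $X$-filtrations. By proposition \ref{P-recognition} it preserves bimonoids.

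By the proof of lemma \ref{L-ext}, the two extension groups embed in
$$H^0(X_\CC,\kk)=\kk\qquad\text{and}\qquad H^2_{X_\CC}(Y_\CC,\kk)=\kk(-1).$$
This gives the two scalars. Pullback by $\sigma$ commutes canonically with external products and with inverse images by $K$-linear maps, and it preserves smallest $X$-filtrations. The last assertion now follows from (K1) and (K2). \hfill$\Box$

\section{The associated graded algebra}

In this section the field is arbitrary. Choose orthogonal idempotents $e_X\in J$, with sum $1$, lifting the primitive idempotents of $J/R$. Then $e_X(R/R^2)e_Y$ is dual to $\Ext^1_J(L_Y,L_X)$.

\subsection{Commutators and cocommutators}
Let $(X,v)$ be an edge and $Y=X+\RR v$. Define linear forms on $J$ by
$$D_X^v(G,G')=\begin{cases}1&\text{if }G\subset X+\RR_{>0}v,\\0&\text{otherwise,}\end{cases}\qquad \bar D_X^v(G,G')=D_X^v(G',G).$$
The definition of the Tits product gives
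$$D_X^v(xy)=\chi_X(x)D_X^v(y)+D_X^v(x)\chi_Y(y).$$
So $D_X^v$ induces a form on $R/R^2$ that vanishes on all components except $e_X(R/R^2)e_Y$. Likewise $\bar D_X^v$ induces a form on $e_Y(R/R^2)e_X$. Both change sign with $v$, because $D_X^v+D_X^{-v}=\chi_Y-\chi_X$ vanishes on $R$.

Let $A$ be a face with support $X$. Exactly two faces with support $Y$ have $A$ as a facet. Call $F$ the one on the side of $v$, and $\bar F$ the other. Put
$$\beta_{A,F}=(F,F)-(\bar F,F),\qquad\kappa_{A,F}=(F,F)-(F,\bar F).$$
These elements of $R$ satisfy $D_X^v(\beta_{A,F})=\bar D_X^v(\kappa_{A,F})=1$. By lemma \ref{L-ext}, there are unique classes
$$b_X^v\in e_X(R/R^2)e_Y,\qquad c_X^v\in e_Y(R/R^2)e_X$$
on which $D_X^v$ and $\bar D_X^v$ take the value $1$, and these classes span $R/R^2$. They do not depend on any choice. Moreover, modulo $R^2$,
\begin{equation}\label{E-leading}
e_X\beta_{A,F}\equiv\beta_{A,F}\,e_Y\equiv b_X^v,\qquad e_Y\kappa_{A,F}\equiv\kappa_{A,F}\,e_X\equiv c_X^v.
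\end{equation}
Indeed all forms $\bar D$ vanish on $\beta_{A,F}$. The only flat covering $X$ that contains $F$ or $\bar F$ is $Y$, and the only flat covered by $Y$ that separates them is $X$. This proves the first pair of congruences. The second follows by the anti-automorphism $(G,G')\mapsto(G',G)$.

\subsection{The presentation}

\subsubsection{Theorem}\label{T-gr}{\it Over any field, the classes $b_X^v$ and $c_X^v$ define an isomorphism $\LL\cong\gr J=\bigoplus_mR^m/R^{m+1}$.}

\medskip
\noindent{\sl Proof.} We check the relations and then compare dimensions. Pairs of faces are extended bilinearly.

\smallskip
{\sl Relation} (L1). Let $A$ have support $X$. The faces $>A$ contained in $Z$ project to rays and sectors of the plane $Z/X$. Number the rays $F_1,\dots,F_{2m}$ counterclockwise, with indices modulo $2m$, and let $G_i$ be the sector between $F_i$ and $F_{i+1}$. One has $F_{i+m}G_i=G_{i+m-1}$ and $F_{i+m}G_{i-1}=G_{i+m}$. Therefore
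$$\beta_{A,F_i}\,\beta_{F_i,G_i}\,P_{G_0}=(G_i-G_{i-1}+G_{i+m}-G_{i+m-1},\,G_0).$$
The sum of these elements for $1\leq i\leq m$ is zero. Multiply it by $e_X$ on the left and $e_Z$ on the right. By (\ref{E-leading}), the result modulo $R^3$ is the first relation of (L1). The anti-automorphism gives the second.

\smallskip
{\sl Relation} (L2). Let $A$ have support $X$, and let $F\subset Y$ and $F'\subset Y'$ have facet $A$ and lie on the sides of $u$ and $v$. Direct multiplication gives
\begin{equation}\label{E-mixed}
\kappa_{A,F'}\,\beta_{A,F}=(F'F-F'\bar F,\ FF'-F\bar F').
\end{equation}
Multiplied by $e_{Y'}$ on the left and $e_Y$ on the right, the left side becomes $c_X^vb_X^u$ modulo $R^3$. Let $Z=s(FF')$. There are three cases.

If $Y=Y'$, then $F'F=F'\bar F$ and the right side is zero.

If $Y\neq Y'$ and $Y+Y'$ is a flat, it equals $Z$. With $G=F'F$ and $G'=FF'$, the right side of (\ref{E-mixed}) is $\beta_{F',G}\,(G,G')\,\kappa_{F,G'}$. By (\ref{E-leading}) it becomes $b_{Y'}^uc_Y^v$.

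Otherwise $\dim Z\geq\dim Y+2$. The right side lies in the ideal generated by $P_{FF'}$. This idempotent lies in the ideal generated by the $e_{Z'}$ with $Z'\supset Z$, since its image in the quotient by that ideal is nilpotent. By lemma \ref{L-ext}, both $e_{Y'}Je_{Z'}$ and $e_{Z'}Je_Y$ lie in $R^2$. So $c_X^vb_X^u$ vanishes modulo $R^3$.

\smallskip
{\sl Dimensions.} We now have a surjection $\LL\to\gr J$. By (L2), $\LL$ is spanned by paths that go up by cobrackets from a flat $X$ to a flat $Z$, and then down by brackets. Orient each flat, and for each covering choose the edge $(X,v)$ such that $v$ completes a positive basis of $X$ to a positive basis of $X+\RR v$. Then (L1) says that the sum of the two-step paths across an interval of length two is zero. The monotone paths between $X$ and $Z$, modulo these relations, thus form the top reduced cohomology of the open interval $(X,Z)$. By Folkman's theorem \cite{Fol} this space has dimension $|\mu(X,Z)|$, where $\mu$ is the M\"obius function. By Zaslavsky's theorem \cite{Zas}, $\sum_{X\subset Z}|\mu(X,Z)|$ is the number $f_Z$ of faces with support $Z$. Hence
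$$\dim\LL\leq\sum_Zf_Z^2=\dim J,$$
and the surjection is bijective. \hfill$\Box$

\subsubsection{Corollary}\label{C-koszul}{\it The algebra $\LL$ is Koszul.}

\medskip
\noindent{\sl Proof.} Let $\LL^-$ and $\LL^+$ be the algebras presented by the brackets, respectively the cobrackets, subject to (L1). They are the face algebra in Saliola's presentation and its opposite, so they are Koszul \cite{Sal}. The dimension count shows that multiplication $\LL^-\otimes_{\LL_0}\LL^+\to\LL$ is bijective. By (L2), the left ideal generated by the cobrackets is two-sided. The quotient is $\LL^-=\LL\otimes_{\LL^+}\LL_0$, which therefore has a linear projective resolution over $\LL$. So $\Tor_j^\LL(\LL_0,\LL^-)$ is concentrated in degree $j$. The spectral sequence
$$\Tor_i^{\LL^-}(\Tor_j^\LL(\LL_0,\LL^-),\LL_0)\Longrightarrow\Tor^\LL_{i+j}(\LL_0,\LL_0)$$
gives the result. \hfill$\Box$

\section{The equivalences}

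\subsection{Frames and lifts}
A {\sl frame} is a family of exact linear functors $g_X$ from bimonoids to vector spaces, with $g_X(L_Y)=0$ for $Y\neq X$, and with identifications $g_X(L_X)=\kk$. Each $g_X$ is represented by a projective cover of $L_X$, so any frame is isomorphic to the frame $M\mapsto e_XM$. The algebra of natural transformations
$$\E=\bigoplus_{X,Y}\Nat(g_Y,g_X)$$
is therefore isomorphic to $J$, canonically up to conjugation by $1+R$. We keep the notation $e_X$ and $R$ for its idempotents and its radical. Theorem \ref{T-gr} identifies $\gr\E$ with $\LL$.

A {\sl lift} is a choice of representatives of the classes $b_X^v$ and $c_X^v$, in the corresponding components of $\E$, that change sign with $v$ and satisfy (L1) and (L2) exactly. A lift defines an isomorphism $\LL\to\E$, since it does so on associated graded algebras. Then $M\mapsto(g_X(M))_X$ is an equivalence from bimonoids to Lie bimonoids.

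\subsubsection{Lemma}\label{L-eigen}{\it Let $\alpha$ be an automorphism of $\E$ fixing the $e_X$. Assume that on $R/R^2$ it fixes the brackets and multiplies the cobrackets by an element $q$ of multiplicative order $>r$. Then each of these classes has a unique representative, in its component of $\E$, that is an eigenvector of $\alpha$. These representatives form a lift.}

\medskip
\noindent{\sl Proof.} A path from $Y$ to $X$ with $j$ cobrackets has length $2j+\dim Y-\dim X$. It vanishes in $\LL$ if $j>r$, since it can be rewritten with all its cobrackets first. So the layers of the radical filtration of $e_X\E e_Y$ correspond to distinct values $j\in\{0,\dots,r\}$, and $\alpha$ acts on the layer $j$ by $q^j$. These scalars are distinct. This gives existence and uniqueness of the representatives, and hence their antisymmetry.

Each defining relation of $\LL$ is a combination of paths of length two with the same endpoints and the same number $j$ of cobrackets. Evaluated on the representatives, it gives an element of $R^3$ on which $\alpha$ acts by $q^j$. On the corresponding component of $R^3$ the eigenvalues are $q^{j'}$ with $j<j'\leq r$. So this element is zero. \hfill$\Box$

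\subsection{Arbitrary arrangements}
Let $\Gamma$ be a finite group of linear symmetries of $\A$, possibly trivial. Enlarge $K$ so that $\Gamma$ is defined over it. Call a prime $p$ {\sl large} if $p>r+1$ and $[K(e^{2\pi i/p}):K]=p-1$. The second condition is automatic for $K=\QQ$. In general it excludes only primes that ramify in the algebraic closure of $\QQ$ in $K$, which is a number field.

\subsubsection{Theorem}\label{T-main}{\it Assume that the characteristic of $\kk$ is zero or a large prime. Then $J(\A)\cong\LL(\A)$. In particular $J(\A)$ is Koszul, and bimonoids are equivalent to Lie bimonoids. Cocommutative bimonoids correspond to zero cobrackets, and commutative ones to zero brackets. If $|\Gamma|\neq0$ in $\kk$, the equivalence can be chosen to commute with $\Gamma$.}

\medskip
\noindent{\sl Proof.} We may assume $|\Gamma|\neq0$ in $\kk$, and we must construct an equivariant lift. It suffices to do so over the prime field.

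For one flat $X$ in each orbit, choose $e_X$ in the subalgebra of $J$ fixed by the stabilizer of $X$. This is possible by averaging and lifting of idempotents. Transporting the functors $M\mapsto e_XM$ by $\Gamma$ gives an equivariant frame.

First let $\kk=\FF_p$ with $p$ large, or $\kk=\QQ_p$. Choose $\sigma\in\Aut(\CC/K)$ such that $\chi(\sigma)$ generates $\FF_p^\times$ in the first case, and has infinite order in the second. In both cases its order exceeds $r$. By proposition \ref{P-galois} the functors $g_X\sigma^*$ form a frame. So there are isomorphisms $\eta_X:g_X\sigma^*\to g_X$ that are the identity on $L_X$. We average them over $\Gamma$. They remain isomorphisms, because a transformation of exact functors that is bijective on simple objects is bijective.

For $a\in\Nat(g_Y,g_X)$ put
$$\alpha(a)=\eta_X\circ(a\sigma^*)\circ\eta_Y^{-1}.$$
This is an automorphism of $\E$ fixing the $e_X$ and commuting with $\Gamma$. Its action on $R/R^2$ is transposed to that of $\sigma^*$ on the groups $\Ext^1$. By proposition \ref{P-galois}, lemma \ref{L-eigen} applies. The lift it provides is equivariant, by uniqueness.

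To pass from $\QQ_p$ to $\QQ$, take the frame over $\QQ$. Equivariant lifts are the points of an affine $\QQ$-scheme, which we have shown to be nonempty. It is a torsor under the group of equivariant automorphisms of $\LL$ that fix the vertices and induce the identity on $\gr\LL$. This group is unipotent, so the torsor has a rational point.

Finally, cocommutative bimonoids are the modules over the face algebra $\Sigma$, the image of $J$ under $(F,F')\mapsto F$. All $\kappa_{A,F}$ vanish in $\Sigma$. By (\ref{E-leading}) the radical of $\Sigma$ is generated by the brackets, so $e_Y\Sigma e_X=0$ when $Y$ covers $X$. Hence the lifted cobrackets vanish in $\Sigma$. The induced surjection $\LL^-\to\Sigma$ is bijective, both sides having dimension $\sum_Zf_Z$. The commutative case is symmetric. \hfill$\Box$

\subsection{Twisted bialgebras}

\subsubsection{Theorem}\label{T-twisted}{\it Let $n\leq\infty$, and assume that every positive integer $m\leq n$ is invertible in $\kk$. There is an equivalence $H\mapsto\g(H)$ from connected twisted bialgebras to twisted Lie bialgebras, both truncated in degree $n$. The $\SS$-module $H$ is isomorphic to the symmetric algebra $\Com\circ\g(H)$. Moreover $H$ is commutative, or cocommutative, exactly when the bracket, or the cobracket, of $\g(H)$ is zero.}

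\medskip
\noindent{\sl Proof.} We construct lifts for all the $\A_I$ with $|I|\leq n$, compatible with factorization. Here $K=\QQ$, and in characteristic $p$ the condition $p>n$ says that $p$ is large for each of these arrangements. As before we work over the prime field.

Choose idempotents $\varepsilon_I\in J(\A_I)$ that lift the primitive idempotent of the flat $O$ and are natural in bijections. They exist because $|I|!$ is invertible. For a partition $X$ of $I$, put
$$g_X(M)=\Big(\bigotimes_{B\in X}\varepsilon_B\Big)\,\rho_XM .$$
This is an equivariant frame. The same formula defines frames $(g_Y)_{Y\supset X}$ on the arrangements $(\A_I)_X$, and
\begin{equation}\label{E-frames}
g_Y\rho_X=g_Y,\qquad g_Y(\boxtimes_{B\in X}M_B)=\bigotimes_{B\in X}g_{Y|_B}(M_B).
\end{equation}
By lemma \ref{L-rho}, for $Y,Y'\supset X$ these identifications give
\begin{equation}\label{E-nat}
\Nat(g_Y,g_{Y'})=\bigotimes_{B\in X}\Nat(g_{Y|_B},g_{Y'|_B}).
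\end{equation}
Call a system of lifts {\sl compatible} if it is natural in bijections and if, under (\ref{E-nat}), the operation attached to an edge that splits a block $B$ of $X$ is the corresponding operation for $\A_B$, tensored with identities. The classes modulo $R^2$ have this property, as one sees on the forms $D$ and $\bar D$.

Let $\kk=\FF_p$ or $\QQ_p$, and choose one $\sigma$ as in the previous proof. For each $I$, choose by averaging an isomorphism $\eta_I:g_O\sigma^*\to g_O$ that is natural in bijections and is the identity on $L_O$. Since $\sigma^*$ commutes with $\rho_X$ and with external products, $\bigotimes_{B\in X}\eta_B$ defines an isomorphism $\eta_X:g_X\sigma^*\to g_X$, equal to the identity on $L_X$. By construction, the resulting automorphisms $\alpha_I$ act on (\ref{E-nat}) by $\bigotimes_B\alpha_B$. An eigenvector of $\alpha_B$ tensored with identities is therefore an eigenvector of $\alpha_I$. The uniqueness in lemma \ref{L-eigen} shows that the lifts it provides are compatible.

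For $\kk=\QQ$ and finite $m$, the compatible systems in degrees $\leq m$ form a nonempty torsor $T_m$ under the unipotent group of compatible automorphisms of the $\LL(\A_I)$ that fix the vertices and are trivial on the associated graded algebras. The images of the $T_{m'}$ in $T_m$ are torsors under a decreasing chain of closed subgroups, so they stabilize. The maps between the stable images are surjective on rational points, since their fibres are torsors under unipotent groups. Hence a compatible system exists over $\QQ$, also for $n=\infty$.

A compatible system gives equivalences between bimonoids and Lie bimonoids on all the $(\A_I)_X$. By (\ref{E-frames}) they commute with bijections, with the functors $\rho$ and with external products. They thus induce an equivalence of factorized families, and proposition \ref{P-families} gives the equivalence of the theorem. Explicitly, $\g(H)[I]=\varepsilon_IH[I]$.

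There is a natural isomorphism $M\cong\bigoplus_Xg_X(M)$ that is the identity on simple objects, and averaging makes it equivariant. For $M=H[I]$ its target is $(\Com\circ\g(H))[I]$. The last assertion follows from the end of the proof of theorem \ref{T-main}, which applies to any lift. \hfill$\Box$

\section{Application to freeness and cofreeness}

For a connected twisted bialgebra or a twisted Lie bialgebra, let $Q$ be the $\SS$-module of indecomposables and $\Prim$ that of primitive elements, both in positive degrees. Thus $Q(\g)=\g/[\g,\g]$ and $\Prim(\g)=\ker\delta$. We call $H$ {\sl free} if it is isomorphic to $\As\circ Q(H)$ as a twisted algebra, and $\g$ {\sl free} if it is isomorphic to $\Lie\circ Q(\g)$ as a twisted Lie algebra. {\sl Cofree} means that the dual is free.

\subsection{Degrees below the characteristic}

\subsubsection{Theorem}\label{T-free}{\it In theorem \ref{T-twisted} one has
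$$Q(H)\cong Q(\g(H)),\qquad\Prim(H)\cong\Prim(\g(H)).$$
The bialgebra $H$ is free, or cofree, if and only if $\g(H)$ is.}

\medskip
\noindent{\sl Proof.} Write $\g=\g(H)$. The space $Q(H)[I]$ is the largest quotient of the bimonoid $H[I]$ whose composition factors are all $L_O$. The space $Q(\g)[I]$ has the same description in the corresponding Lie bimonoid. On such modules $\varepsilon_I$ is the identity, so the two $\SS$-modules agree. The argument for primitives is the same, with subobjects.

Choose equivariant sections of the projections onto $Q=Q(H)$. They give surjections $\As\circ Q\to H$ and $\Lie\circ Q\to\g$. So freeness amounts on each side to an equality of dimensions. Now $H\cong\Com\circ\g$, while $\As\circ Q$ and $\Com\circ\Lie\circ Q$ have the same dimensions by the Poincar\'e--Birkhoff--Witt theorem \cite{Sto}. The dimensions of an $\SS$-module $N$ with $N[\emptyset]=0$ are determined inductively by those of $\Com\circ N$. Hence the two equalities are equivalent. Applying this argument to the duals gives the statement on cofreeness. \hfill$\Box$

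\subsection{The obstruction in degree $p$}
View $\As$ as the twisted bialgebra of linear orders. Let $\mathcal M[I]=\As[I]\otimes\As^*[I]$, with the componentwise product and coproduct. This is the twisted bialgebra of pairs of linear orders of \cite{AM10}, which lies above the Malvenuto--Reutenauer Hopf algebra.

We use Livernet's theorem \cite[\S4.2]{Liv}: over any field, if $H$ is a connected twisted bialgebra, then $\bigoplus_mH[\{1,\dots,m\}]$ is a free associative algebra for the product $\mu_{(\{1,\dots,a\},\{a+1,\dots,a+b\})}$.

\subsubsection{Theorem}\label{T-sharp}{\it Let $\kk$ have characteristic $p$. Then $\mathcal M$ is free and cofree, but no free twisted Lie bialgebra truncated in degree $p$ has the same $\SS$-module of primitive elements in degrees $\leq p$. Consequently a correspondence with the properties of theorems \ref{T-twisted} and \ref{T-free} exists in finite degree $n$ if and only if $n!\neq0$ in $\kk$.}

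\medskip
\noindent{\sl Proof.} The functor $N\mapsto(N_m\otimes\kk[S_m])_m$ from graded spaces to $\SS$-modules is monoidal, so it sends free algebras to free twisted algebras. As a twisted algebra, $\mathcal M$ is the image under this functor of the graded algebra attached above to $H=\As^*$. By Livernet's theorem $\mathcal M$ is free, and each component of $Q(\mathcal M)$ is a free module over the symmetric group. Exchanging the two factors shows that $\mathcal M$ is self-dual. So it is cofree, and $\Prim(\mathcal M)\cong Q(\mathcal M)^*$ has free components too. Its component of degree one is $\kk$.

Let $\g$ be a free twisted Lie bialgebra truncated in degree $p$, with $\g_1=\Prim(\g)_1=\kk$. In $\g_p=(\Lie\circ Q(\g))_p$, the brackets of elements of degree one span a direct summand isomorphic to $\Lie(p)$. The cobracket vanishes on $\g_1$, hence on this summand by the cocycle identity. So $\Lie(p)$ is a direct summand of $\Prim(\g)_p$. But its dimension $(p-1)!$ is prime to $p$, so it is not a projective $\kk[S_p]$-module. Therefore $\Prim(\g)_p$ is not projective, unlike $\Prim(\mathcal M)_p$. \hfill$\Box$

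\subsection{Conclusion}
In degrees below the characteristic, every connected twisted bialgebra arises from a twisted Lie bialgebra, unique up to isomorphism, which also decides its freeness and cofreeness. The underlying linear statement holds for every real arrangement. We have not determined whether the restriction on the characteristic in theorem \ref{T-main} is needed when no symmetry is required. Nor do we know whether that theorem holds for oriented matroids that are not realizable, where the Galois action is not available.

\end{document}
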